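\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{\mathbb{TV}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\SD}{S_{Y_\bullet}(D)}
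\newcommand{\NO}{\Delta_{Y_\bullet}(D)}
\newcommand{\newt}{\Delta^{\mathrm{newt}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Valuation semigroups on toric varieties]{Finite generation of valuation semigroups on toric varieties of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Newton--Okounkov bodies, toric varieties, valuation semigroups}
\subjclass[2020]{14C20, 14M25, 52B20}

\begin{document}

\begin{abstract}
We characterize combinatorially when the valuation semigroup of a big divisor on a toric variety, taken with respect to a flag of subtori, is finitely generated. The dimension, the singularities and the characteristic are arbitrary. On complex toric surfaces we also treat every flag curve, with a very general flag point. As an application, we construct in each dimension $n\ge2$ a smooth polarized complex toric variety on which no flag of subtori has a finitely generated semigroup.
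\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A divisor $D$ on a projective variety $X$ and an admissible flag $Y_\bullet$ determine a valuation semigroup $\SD$ and its convex limit, the Newton--Okounkov body $\NO$; \textit{cf.}~\cite{KK,LM}. The best known uses of this construction, toric degenerations \cite{And} and integrable systems \cite{HK}, require $\SD$ to be finitely generated. This property cannot be read off from the body, and there are few classes of examples in which it can be decided. Even on a toric variety, it becomes delicate as soon as the flag is not torus-invariant.

In this article we decide it for all flags of subtori in all projective toric varieties. In dimension two, we go beyond subtori and allow arbitrary curves.

\subsection{Non-toric flags on toric varieties}

For torus-invariant flags the semigroup is always finitely generated. Ilten and Manon \cite{IM} extended this to homogeneous valuations on normal rational varieties with a torus action of complexity one. Ilten and Wrobel \cite{IW} showed that normality cannot be dropped, and traced the failure back to singular rational curves.

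Our starting point is the work of Altmann, Haase, K\"uronya, Schaller and Walter \cite{AHKSW}. They consider an ample divisor on a smooth complex toric surface. The flag consists of the closure of a one-parameter subgroup $v$ and the identity of the torus; the corresponding bodies had been described in \cite{HKW}. A longest chord of the moment polygon orthogonal to $v$ determines two cones $\sigma^\pm$. By \cite[Theorem~6.8]{AHKSW}, the semigroup is finitely generated exactly when, for both signs, $\pm v$ is not \emph{strongly decomposable} in $\sigma^\pm$, that is, not a sum of two interior lattice points.

In higher dimension, the semigroup and the body are obtained by compressing the moment polytope in one direction after the other. We claim no novelty for this principle. A single compression appears in \cite[Theorem~3.11]{AHKSW} and as the sliding operation of Pabiniak and Tolman \cite{PT}. Iterated compression is the classical way to find the lexicographic standard monomials of a finite point set \cite{CM,FRR}, and its continuous version is Blaschke shaking; \textit{cf.}~\cite{FL}. For alcoved polytopes, Konoike, Miyashita and Tani \cite{KMT} show that the discrete and the continuous coordinate compressions agree. In general they do not. The semigroup can cease to be saturated after the first step, and therefore the planar criterion cannot simply be iterated.

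\subsection{Results}

Let $X$ be a normal projective toric variety of dimension $n$ over an algebraically closed field, and let $D$ be a big torus-invariant divisor with polytope $P$. Put $\Lambda=\Z$ in characteristic zero and $\Lambda=\Z[1/p]$ in characteristic $p>0$. A flag of subtori is given by a basis $e_1,\dots,e_n$ of the character lattice. Shaking $P$ in these directions produces rational polytopes $P_1,\dots,P_n$.

To a point $y\in P_j$ we attach a polytope $\Theta_j(y)\subseteq\R^{2^{j-1}}$ with a height function $h$ (Definition~\ref{def:theta}). It parametrizes the positions inside $P$ of a \emph{mobile}, a binary tree of sliding arms of lengths $y_1,\dots,y_{j-1}$, and its inequalities are copies of those of $P$. We say that $\Theta_j(y)$ \emph{has unit steps} if its tangent cones along the lowest and the highest face contain vectors with entries in $\Lambda$ of height $1$ and $-1$, respectively.

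\begin{thmA}[Theorem~\ref{thm:main} and Corollary~\ref{cor:geom}]
The semigroup $\SD$ is finitely generated if and only if $\Theta_j(y)$ has unit steps for every $j\ge2$ and every vertex $y$ of $P_j$ with $y_j>0$. Equivalently, each of the finitely many morphisms $\PP^1\to\TV(\Theta_j(y))$ defined by $h$ is a closed embedding $($in characteristic zero$)$ or injective $($in positive characteristic$)$.
\end{thmA}

For $n=2$, the polytope $\Theta_2(y)=P\cap(P-y_1e_1)$ is the polygon used in \cite{AHKSW}, and we follow that paper in testing vertices by means of tangent cones. The new ingredient is Proposition~\ref{prop:transfer}. It shows that finite generation at the earlier stages determines just enough of the non-saturated intermediate semigroups to carry out the next test. Example~\ref{ex:two} shows that neither strong decomposability nor the reduction to longest chords carries over to dimension three.

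On surfaces we can remove the restriction on the flag curve. Let $C$ be an irreducible curve in the torus, with Newton polytope $\newt$. Inscribe in $P$ a dilate of $\newt$ that is as large as possible, and keep only those edges of $P$ that it is forced to touch. Their normals define a polyhedron $\nabla$ circumscribed about $\newt$ (Definition~\ref{def:nabla}).

\begin{thmB}[Theorem~\ref{thm:curves}]
Let $X$ be a complex toric surface, and let $Y_\bullet$ be given by $C$ and a smooth point $x\in C$. If $\nabla$ has no interior lattice point, then $\SD$ is finitely generated for every $x$. Otherwise it is finitely generated for at most countably many $x$.
\end{thmB}

When $C$ is a subtorus, this gives back \cite[Theorem~6.8]{AHKSW}; see Remark~\ref{rem:recover}. Finally, we use Theorem~A to extend the surface example \cite[Example~6.11]{AHKSW} to all dimensions.

\begin{thmC}[Theorem~\ref{thm:bad}]
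For every $n\ge2$ there is a smooth projective complex toric variety of dimension $n$ with an ample divisor $D$ such that $\SD$ is not finitely generated for any flag of subtori.
\end{thmC}

\section{Notation and preliminaries}

We work over an algebraically closed field $\K$ of characteristic exponent $p$. Thus $p=1$ in characteristic zero, and $\Lambda=\Z[1/p]$ in all cases.

\subsection{Toric setup}

Let $\T$ be the torus of $X$, with character lattice $M$ and dual lattice $N$. For $A\subseteq M$, let $\K[A]$ be the space of Laurent polynomials supported on $A$. We allow $D$ to be any big torus-invariant Weil $\Q$-divisor. Then $P$ is an arbitrary $n$-dimensional rational polytope, and $\Gamma(X,\CO_X(\lfloor\ell D\rfloor))=\K[\ell P\cap M]$. For an admissible flag centered at a point of $\T$, with valuation $\val$ as in \cite{LM}, we have
\[
\SD=\{(\ell,\val f)\mid \ell\in\N,\ 0\ne f\in\K[\ell P\cap M]\}.
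\]

A \emph{flag of subtori} consists of the closures $Y_j$ of subtori $\T=\T_0\supset\dots\supset\T_n=\{1\}$ with $\dim\T_j=n-j$. Choose a basis $e_1,\dots,e_n$ of $M$ such that $M_j:=\Z e_1+\dots+\Z e_j$ is the group of characters trivial on $\T_j$. We use it to identify $M$ with $\Z^n$, and put $x_j=\chi^{e_j}$. Then $\val f$ is the lexicographically smallest exponent in the expansion of $f$ in $x_1-1,\dots,x_n-1$. Translating the flag by an element of $\T$ does not change $\SD$. Except in Section~\ref{sec:curves}, $Y_\bullet$ is a flag of subtori.

The tangent cone of a polytope $\Theta$ at $\theta\in\Theta$ is $T_\theta\Theta=\R_{\ge0}(\Theta-\theta)$. The tangent cone \emph{along a face} is the one at a relative interior point of that face. It contains the tangent cones at all points of the face.

\subsection{Lifting points}

We give points of polytopes degree one and vectors degree zero. So if $S\subseteq\N\times\Z^n$, $a$ is a point and $w$ is a vector, then $\ell a+w\in S$ means $(\ell,\ell a+w)\in S$. A point $a$ \emph{lifts} to a semigroup $S$ if $\ell a\in S$ for some $\ell\ge1$. Rational convex combinations of such points lift again. The \emph{limit} of $S$ is the closure of the set of points that lift; the limit of $\SD$ is $\NO$. All our semigroups have $0$ as their only element of degree zero.

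\begin{lemma}[{\cite[Lemma~5.4 and Proposition~5.5]{AHKSW}; see also \cite{IW}}]\label{lem:lift}
Suppose that the limit of $S$ is a polytope $\Delta$. Then $S$ is finitely generated if and only if all vertices of $\Delta$ lift. In that case all rational points of $\Delta$ lift.
\end{lemma}

In particular, replacing $D$ by a positive multiple does not affect finite generation.

\section{Valuation semigroups associated with flags of subtori}

For a finite set $Z\subset\Z$, let $O(Z)$ be the set of vanishing orders at $1$ of the non-zero elements of $\K[Z]\subseteq\K[x^{\pm1}]$. For non-empty $Z$ and $Z'$ we have
\begin{equation}\label{eq:O}
\#O(Z)=\#Z,\qquad 0\in O(Z)\subseteq[0,\max Z-\min Z],\qquad O(Z)+O(Z')\subseteq O(Z+Z').
\end{equation}
In characteristic zero, $O(Z)=\{0,\dots,\#Z-1\}$ by \cite[Lemma~3.10]{AHKSW}. This fails in positive characteristic, where $O(\{0,p\})=\{0,p\}$.

For a finite set $A\subset\Z^n$, define the \emph{compression} $C_jA$ as follows: on each line parallel to $e_j$, replace the set $Z$ of $j$-th coordinates of the points of $A$ by $O(Z)$. Applying this in each degree, put
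\[
S_0=\{(\ell,m)\mid \ell\in\N,\ m\in\ell P\cap M\},\qquad S_j=C_jS_{j-1}\quad(1\le j\le n).
\]
By \eqref{eq:O}, every $S_j$ is a semigroup.

\begin{proposition}\label{prop:sg}
We have $\SD=S_n$.
\end{proposition}

\begin{proof}
We show that $\val(\K[A]\setminus\{0\})=C_n\cdots C_1A$ for every finite $A\subset\Z^n$. For $u\in\Z^{n-1}$, let $A_u=\{i\mid(i,u)\in A\}$. An element of $\K[A]$ has the form $f=\sum_uf_u(x_1)\chi^u$, where the $f_u\in\K[A_u]$ can be chosen independently. Its order along $Y_1$ is $\min_u\ord_1f_u$. As $f$ runs through the elements of order $k$, the restriction of $f/(x_1-1)^k$ to $\T_1$ therefore runs through all non-zero Laurent polynomials supported on
\[
\{u\mid k\in O(A_u)\}=\{u\mid(k,u)\in C_1A\}.
\]
The operators $C_2,\dots,C_n$ act on these slices separately, so the claim follows by induction on $n$.
\end{proof}

\begin{remark}\label{rem:partial}
The intermediate semigroups cover flags centered on the toric boundary. Suppose that $x_1,\dots,x_n$ are the coordinates of a smooth toric chart on which $D$ is zero, and let $Y_j$ be given by $x_1=c_1,\dots,x_j=c_j$ with $c_i\in\K$. The same proof shows that $\SD$ arises from $S_0$ by applying only those $C_i$ with $c_i\neq0$. After renumbering, it is $S_r$, where $r$ is the number of such indices.
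\end{remark}

\section{Shape of the Newton--Okounkov body}

\subsection{Shaking the polytope}

Put $P_0=P$, and suppose that $P_{j-1}$ is defined. A \emph{chord} of $P_{j-1}$ is a non-empty intersection $[a,b]$ with a line parallel to $e_j$. We always write $b=a+\lambda e_j$ with $\lambda\ge0$. Let $P_j$ be obtained by moving each chord along its line until its $j$-th coordinates fill $[0,\lambda]$. The new position of $b$ is the \emph{top} of the chord.

The length $\lambda$ is a concave, rational, piecewise linear function of the line. Hence $P_j$ is a rational polytope, and $\vol P_j=\vol P$. Every vertex $y$ of $P_j$ with $y_j>0$ is a top.

\begin{proposition}\label{prop:body}
The limit of $S_j$ is $P_j$. In particular, $\NO=P_n$.
\end{proposition}

\begin{proof}
By \eqref{eq:O} and induction, the limit $\Delta$ of $S_j$ is a closed convex subset of $P_j$. Compression preserves cardinalities, so $\#(\ell\Delta\cap\Z^n)\ge\#(\ell P\cap\Z^n)$ for all $\ell\geq1$. Thus $\vol\Delta\ge\vol P_j>0$, which forces $\Delta=P_j$.
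\end{proof}

\begin{example}\label{ex:one}
Consider the hexagon
\[
Q=\{u\in\R^2\mid 0\le u_1,u_2\le\tfrac34,\ \tfrac14\le u_1+u_2\le1\},
\]
which contains no lattice point, and the pyramid $P=\conv(0,Q\times\{1\})$. Shaking $Q$ twice gives
\[
Q_2=\conv\big((0,0),(\tfrac34,0),(\tfrac12,\tfrac12),(\tfrac14,\tfrac34),(0,\tfrac34)\big).
\]
Hence $P_2=\conv(0,Q_2\times\{1\})$ and $\NO=P_3=\conv(Q_2\times\{0\},e_3)$.
\end{example}

\subsection{An alternative view on $P_j$}

A point $y$ with $y_j\ge0$ lies in $P_j$ if and only if $P_{j-1}$ contains $c$ and $c+y_je_j$ for some $c\in y+\R e_j$. Following these witnesses back to $P$ leads to the next definition. The resulting trees resemble the strategies in the lex game of \cite{FRR}.

\begin{definition}
A \emph{$0$-mobile} of type $y\in\R^n$ is the point $y$ itself. For $j\ge1$ and $y_1,\dots,y_j\ge0$, a \emph{$j$-mobile of type $y$} is an ordered pair of $(j-1)$-mobiles of types $c$ and $c+y_je_j$, for some $c\in y+\R e_j$. The numbers $y_1,\dots,y_j$ are its \emph{arms}.
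\end{definition}

Explicitly, a $j$-mobile of type $y$ is a family of points
\begin{equation}\label{eq:mobile}
m_\eps=\sum_{i\le j}\big(\xi_{\eps_{i+1}\cdots\eps_j}+\eps_iy_i\big)e_i+\sum_{i>j}y_ie_i,\qquad\eps\in\{0,1\}^j,
\end{equation}
with one real parameter $\xi_\omega$ for each binary word $\omega$ of length less than $j$. A mobile lies in a set if all its points do. By induction, $P_j$ is the set of types of $j$-mobiles in $P$. Pairing a $j$-mobile with itself turns it into a $(j+1)$-mobile whose last arm is zero.

\begin{definition}\label{def:theta}
For $y\in P_j$, let $\Theta_j(y)$ be the set of $(j-1)$-mobiles in $P$ whose type lies on the line $y+\R e_j$. The \emph{height} $h$ of such a mobile is the common $j$-th coordinate of its points. With the coordinates $(\xi_\omega,h)$, the set $\Theta_j(y)$ is a polytope in $\R^{2^{j-1}}$.
\end{definition}

For instance, $\Theta_1(y)$ is a chord of $P$. If $n=3$, then $\Theta_3(y)$ consists of all $(\xi_0,\xi_1,\xi,h)$ for which the four points
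\[
(\xi_0,\xi,h),\quad(\xi_0+y_1,\xi,h),\quad(\xi_1,\xi+y_2,h),\quad(\xi_1+y_1,\xi+y_2,h)
\]
lie in $P$.

Let $[a,b]$ be the chord of $P_{j-1}$ on the line $y+\R e_j$. The lowest and the highest face of $\Theta_j(y)$ consist of the mobiles of type $a$ and $b$, respectively. They are different if $y_j>0$.

A vector $v\in\R^{2^{j-1}}$ displaces each point $m_\eps$ by a vector $v_\eps$. By \eqref{eq:mobile}, the families $(v_\eps)$ obtained from vectors of height $h$ are exactly the $(j-1)$-mobiles of type $he_j$. The vector $v$ has entries in $\Lambda$ if and only if all $v_\eps$ do. For $\theta=(m_\eps)\in\Theta_j(y)$ we have
\begin{equation}\label{eq:tangent}
v\in T_\theta\Theta_j(y)\iff v_\eps\in T_{m_\eps}P\ \text{ for all }\eps.
\end{equation}

\section{Finite generation criterion}

\subsection{Lifting through one compression}

In this subsection we fix $j$ and write $S=S_{j-1}$, $S'=S_j$ and $e=e_j$.

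\begin{lemma}\label{lem:descent}
If $S'$ is finitely generated, then so is $S$.
\end{lemma}

\begin{proof}
Every vertex of $P_{j-1}$ is an endpoint of a rational chord $[a,b]$. Let $y$ be its top, and choose $\ell\ge1$ with $\ell y\in S'$. By \eqref{eq:O}, the segment $\ell[a,b]$ contains two elements of $S$ at distance at least $\ell\lambda$. These are $\ell a$ and $\ell b$. Now apply Lemma~\ref{lem:lift}.
\end{proof}

To treat all characteristics at once, we use the semigroup
\[
\widehat S=\{z\in\Lambda^{n+1}\mid p^sz\in S\text{ for some }s\ge0\},
\]
which equals $S$ in characteristic zero. A point lifts to $S$ as soon as a positive integral multiple of it lies in $\widehat S$.

\begin{lemma}\label{lem:frob}
Suppose that $z,z+e,\dots,z+de\in\widehat S$. Then replacing the $j$-th coordinate of $z$ by $d$ gives an element of $\widehat{S'}$.
\end{lemma}

\begin{proof}
For large $s$, all $p^s(z+ie)$ lie in $S$. The polynomial $(x^{p^s}-1)^d=(x-1)^{p^sd}$ has exponents in $\{0,p^s,\dots,p^sd\}$ and vanishes to order $p^sd$ at $1$.
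\end{proof}

Assume now that $S$ is finitely generated. For a rational point $a\in P_{j-1}$, put
\[
S[a]=\{w\in\Lambda^n\mid \ell a+w\in\widehat S\text{ for all sufficiently divisible }\ell\}.
\]
For $w\in S[a]$, it suffices that $\ell a\in S$ and $\ell a+w\in\widehat S$ for one $\ell\ge1$. The set $S[a]$ is a semigroup containing $0$. It is stable under division by $p$, since $p(\ell a+w/p)=p\ell a+w$.

The next lemma is a version of \cite[Lemma~6.2]{AHKSW} for semigroups that need not be saturated.

\begin{lemma}\label{lem:chord}
Let $S$ be finitely generated, and let $[a,b]$ be a rational chord of $P_{j-1}$ of length $\lambda>0$. The following are equivalent:
\begin{enumerate}
\item The top of $[a,b]$ lifts to $S'$.
\item We have $e\in S[a]$ and $-e\in S[b]$.
\item For all sufficiently divisible $\ell$, we have $\ell a+ie\in\widehat S$ for $i=0,\dots,\ell\lambda$.
\end{enumerate}
\end{lemma}

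\begin{proof}
(i)$\Rightarrow$(ii): For some $\ell\geq1$, a Laurent polynomial in one variable supported on $S\cap\ell[a,b]$ vanishes to order $\ell\lambda$ at $1$. Up to a scalar, it must be $x^{\ell a_j}(x-1)^{\ell\lambda}$. Write $\ell\lambda=p^sd$ with $d\ne0$ in $\K$. The two lowest and the two highest terms of $(x^{p^s}-1)^d$ show that $\ell a$, $\ell a+p^se$, $\ell b-p^se$ and $\ell b$ lie in $S$. Thus $p^se\in S[a]$ and $-p^se\in S[b]$, and we may divide by $p^s$.

(ii)$\Rightarrow$(iii): Choose $\ell_0\geq1$ with $\ell_0a,\ell_0b\in S$ and $\ell_0a+e,\ell_0b-e\in\widehat S$, and put $d=\ell_0\lambda$. We claim that for $k\ge2d$, every integer $i\in[0,kd]$ is a sum of $k$ elements of $\{0,1,d-1,d\}$. By symmetry we may assume $i\le kd/2$. Then $i=\alpha d+\beta$ with integers $0\le\alpha\le k/2$ and $0\le\beta<d\le k/2$, which proves the claim. Hence (iii) holds for all multiples $\ell$ of $2d\ell_0$.

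(iii)$\Rightarrow$(i): This follows from Lemma~\ref{lem:frob}.
\end{proof}

To apply this test at the later stages, we need to know $S'[y]$. However, we only need its elements with vanishing $j$-th coordinate, and these have a simple description.

\begin{lemma}\label{lem:transfer}
Let $S'$ be finitely generated, let $y\in P_j$ be rational, and let $w\in\Lambda^n$ with $w_j=0$. Then $w\in S'[y]$ if and only if there are a rational point $c\in y+\R e$ with $c,\,c+y_je\in P_{j-1}$ and a vector $v\in w+\Lambda e$ such that
\[
v\in S[c]\cap S[c+y_je].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:descent}, $S$ is finitely generated. Put $t=y_j$, and let $[a,b]$ be the chord of $P_{j-1}$ on $y+\R e$. Its top lifts to $S'$. So condition (iii) of Lemma~\ref{lem:chord} holds (trivially if $a=b$), and (ii) holds if $a\ne b$.

``$\Rightarrow$'': Choose $\ell\geq1$ with $\ell a,\ell(a+te)\in S$ and $\ell y+w\in\widehat{S'}$. For some $s$, the element $p^s(\ell y+w)$ lies in $S'$, and its $j$-th coordinate is $p^s\ell t$. By \eqref{eq:O}, its line contains two elements of $S$ at distance at least $p^s\ell t$. Dividing them by $p^s$, we find $\xi\le\xi'$ in $\Lambda$ with
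\[
\ell a+w+\xi e\in\widehat S\qquad\text{and}\qquad\ell(a+te)+w+\xi'e\in\widehat S.
\]
Take $c=a$ and $v=w+\xi'e$, so that $v\in S[a+te]$. If $a=b$, then $t=0$ and we are done. Otherwise $e\in S[a]$, and therefore $v=(w+\xi e)+(\xi'-\xi)e\in S[a]$.

``$\Leftarrow$'': Let $\ell$ be sufficiently divisible. By condition (iii), the points $\ell c+ie$ with $i=0,\dots,\ell t$ lie in $\widehat S$. Add to them the two elements $\ell c+v$ and $\ell c+\ell te+v$ of $\widehat S$. This gives
\[
2\ell c+v+ie\in\widehat S\qquad\text{for }i=0,\dots,2\ell t.
\]
By Lemma~\ref{lem:frob}, we obtain $2\ell y+w\in\widehat{S'}$.
\end{proof}

\subsection{Unit steps}

Iterating Lemma~\ref{lem:transfer} brings us back to the polytope $P$.

\begin{proposition}\label{prop:transfer}
Let $S_j$ be finitely generated, let $y\in P_j$ be rational, and let $w\in\Lambda^n$ with $w_1=\dots=w_j=0$. Then $w\in S_j[y]$ if and only if there are a rational $j$-mobile $(m_\eps)$ in $P$ of type $y$ and a $j$-mobile $(v_\eps)$ in $\Lambda^n$ of type $w$ such that $v_\eps\in T_{m_\eps}P$ for all $\eps$.
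\end{proposition}

\begin{proof}
For sufficiently divisible $\ell$, we have $\ell y+w\in\widehat{S_0}$ if and only if $y+w/\ell\in P$. Thus $S_0[y]=T_yP\cap\Lambda^n$, which is the case $j=0$.

Let $j\ge1$. A $j$-mobile of type $y$ is a pair of $(j-1)$-mobiles of types $c$ and $c+y_je_j$. Since $w_j=0$, a $j$-mobile in $\Lambda^n$ of type $w$ is a pair of $(j-1)$-mobiles in $\Lambda^n$ of one and the same type $v\in w+\Lambda e_j$. The first $j-1$ coordinates of $v$ vanish, and $S_{j-1}$ is finitely generated by Lemma~\ref{lem:descent}. By induction, the required mobiles exist if and only if $v\in S_{j-1}[c]\cap S_{j-1}[c+y_je_j]$ for some rational $c$ and some $v$ as above. By Lemma~\ref{lem:transfer}, this means $w\in S_j[y]$.
\end{proof}

\begin{definition}
Let $y\in P_j$ be rational with $y_j>0$. The polytope $\Theta_j(y)$ \emph{has unit steps} if its tangent cone along the lowest face contains a vector in $\Lambda^{2^{j-1}}$ of height $1$, and its tangent cone along the highest face contains one of height $-1$.
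\end{definition}

\begin{proposition}\label{prop:top}
Let $S_{j-1}$ be finitely generated. The top $y$ of a rational chord of $P_{j-1}$ of positive length lifts to $S_j$ if and only if $\Theta_j(y)$ has unit steps.
\end{proposition}

\begin{proof}
Let $[a,b]$ be the chord. By Proposition~\ref{prop:transfer} and \eqref{eq:tangent}, we have $e_j\in S_{j-1}[a]$ if and only if the tangent cone of $\Theta_j(y)$ at some rational point of the lowest face contains a vector of height $1$ with entries in $\Lambda$. The point may be taken in the relative interior of that face. The same holds for $-e_j$, $b$ and the highest face. Now apply Lemma~\ref{lem:chord}.
\end{proof}

\begin{theorem}\label{thm:main}
For $0\le r\le n$, the following are equivalent:
\begin{enumerate}
\item The semigroup $S_r$ is finitely generated.
\item For $2\le j\le r$ and every rational $y\in P_j$ with $y_j>0$, the polytope $\Theta_j(y)$ has unit steps.
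\item For $2\le j\le r$ and every vertex $y$ of $P_j$ with $y_j>0$, the polytope $\Theta_j(y)$ has unit steps.
\end{enumerate}
For $r=n$, these conditions characterize the finite generation of $\SD$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): By Lemma~\ref{lem:descent}, all $S_j$ with $j\le r$ are finitely generated. Since $\Theta_j(y)$ depends only on the line $y+\R e_j$, we may assume that $y$ is a top. It lifts by Lemma~\ref{lem:lift}, and Proposition~\ref{prop:top} applies.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i): The condition in (iii) also holds for $j=1$, because $\Theta_1(y)$ is an interval in $\R$. The semigroup $S_0$ is finitely generated by Gordan's lemma. Assume that $S_{j-1}$ is finitely generated, where $j\le r$, and let $y$ be a vertex of $P_j$. If $y_j=0$, then $y$ lifts because the endpoints of its chord lift and $0\in O(Z)$ for $Z\neq\emptyset$. If $y_j>0$, then $y$ lifts by Proposition~\ref{prop:top}. So $S_j$ is finitely generated by Lemma~\ref{lem:lift} and Proposition~\ref{prop:body}.

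The last assertion is Proposition~\ref{prop:sg}.
\end{proof}

Let $\Theta$ be one of the polytopes in (iii), and let $L$ be the lattice of integral vectors parallel to its affine span. Let $\TV(\Theta)$ be the toric variety with character lattice $L$ given by the normal fan of $\Theta$. The function $h|_L$ is a one-parameter subgroup, which extends to a morphism $\iota_\Theta\colon\PP^1\to\TV(\Theta)$. Define $g_\Theta\ge1$ by $h(L)=g_\Theta\Z$.

\begin{corollary}\label{cor:geom}
Let $\Theta$ run through the polytopes of Theorem~\textup{\ref{thm:main}(iii)} for $r=n$.
\begin{enumerate}
\item In characteristic zero, $\SD$ is finitely generated if and only if all $\iota_\Theta$ are closed embeddings.
\item In positive characteristic, $\SD$ is finitely generated if and only if all $g_\Theta$ are powers of $p$, that is, if and only if all $\iota_\Theta$ are injective.
\end{enumerate}
\end{corollary}

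\begin{proof}
Let $T$ be the tangent cone along the lowest face. The highest face is treated in the same way.

(i) The chart $\operatorname{Spec}\K[T\cap L]$ has preimage $\PP^1\setminus\{\infty\}$. On it, $\iota_\Theta$ is given by the map $\K[T\cap L]\to\K[\N]$ induced by $h$. This map is surjective if and only if $1\in h(T\cap L)$. The charts of the two faces cover the closed set $\iota_\Theta(\PP^1)$, so the claim follows.

(ii) The set $T\cap[h=1]$ has non-empty interior in $L_\R\cap[h=1]$. The points of $L[1/p]$ are dense in this affine space as soon as it contains one of them. That happens exactly if $g_\Theta$ is invertible in $\Lambda$. Finally, $\iota_\Theta$ sends $0$ and $\infty$ to different boundary orbits, and its kernel on $\K^*$ consists of the $g_\Theta$-th roots of unity.
\end{proof}

\begin{remark}\label{rem:charp}
Fix $P$ and the basis. By Corollary~\ref{cor:geom}, finite generation holds either for all primes $p$, for exactly one, or for none. Finite generation in characteristic zero implies the first case.

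If $n=2$, then $\Theta_2(y)$ is two-dimensional, and hence $g_\Theta=1$, unless $y_1$ is the largest length of a chord of $P$. So in positive characteristic, $\SD$ is finitely generated whenever the longest chord is unique. Otherwise the longest chords join two parallel edges, and the condition is that their primitive direction has height $\pm p^s$ for some $s\ge0$.
\end{remark}

\begin{example}\label{ex:two}
We continue Example~\ref{ex:one}. For $j=2$, we have to test $Q\cap(Q-qe_1)$ for $q=0,\frac14,\frac12$, and $\pm e_2$ are unit steps in each case. For $j=3$, the only vertex to test is $y=e_3$. The lowest mobile has all its points at the apex of $P$, so a unit step upwards requires a point of $Q\cap\Lambda^2$. Hence $\SD$ is not finitely generated in characteristic zero. It is finitely generated in every positive characteristic, because $\Theta_3(e_3)$ has full dimension.

Let the characteristic be zero. The curve $Y_2$ is given by $e_3^*\in N$, and this vector is \emph{not} strongly decomposable in the normal cone at the apex. Indeed, a summand would restrict to an integral affine function with values in $(0,1)$ on $Q$. Since $Q-Q$ contains $\frac34e_1$, $\frac34e_2$ and $\frac34(e_1-e_2)$, its linear part would be one of $0,\pm u_1,\pm u_2,\pm(u_1+u_2)$. Each of these takes an integer value on $Q$.

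Moreover, only the mobile with arms zero detects the failure. Let $y\ne e_3$ be a rational top with $y_3>0$. A lowest mobile consists of two segments of length $y_1$ in $zQ\times\{z\}$, where $z=1-y_3\in(0,1)$. If it avoids the facet $u_2=\frac34u_3$, then translation by $(0,1,1)$ is a unit step. Otherwise $y_1\le z/4$. After sliding both segments as far as possible in the direction $e_1$, they avoid the facet $u_1+u_2=\frac14u_3$, and translation by $(0,0,1)$ is a unit step. At height $1$, a translate of the mobile lies in the relative interior of $Q\times\{1\}$, and we can use $(0,0,-1)$. So $y$ lifts. On surfaces, by contrast, any failure is visible at the longest arms.
\end{example}

\section{Arbitrary flag curves on toric surfaces}\label{sec:curves}

In this section, $n=2$ and $\K=\C$. Let $C\subset\T$ be an irreducible curve with equation $f$, and let $\newt$ be the Newton polytope of $f$. The flag consists of the closure of $C$ and a smooth point $x\in C$. Put
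\[
\Theta(q)=\{m\in M_\R\mid m+q\newt\subseteq P\}\qquad(q\ge0).
\]
The largest $\hat q$ with $\Theta(\hat q)\ne\emptyset$ is rational. The polytope $\Theta(\hat q)$ is a point or a segment, and $\Theta(q)$ is two-dimensional for $q<\hat q$. For a set $R\subset N$ of primitive vectors, let
\[
\nabla_R=\{m\in M_\R\mid\langle m,u\rangle\ge\min\langle\newt,u\rangle\text{ for all }u\in R\}.
\]

\begin{definition}\label{def:nabla}
Choose $m_0$ in the relative interior of $\Theta(\hat q)$. We put $\nabla=\nabla_R$, where $R$ is the set of inner normals of those edges of $P$ that meet $m_0+\hat q\newt$. This does not depend on $m_0$.
\end{definition}

Let $\widetilde C$ be the smooth projective model of $C$. A point $z\in\widetilde C$ defines $u_z\in N$ by $\langle m,u_z\rangle=\ord_z\chi^m$. These vectors vanish for $z$ lying over $C$, and their sum is zero. The function
\[
d(q)=-\sum_{z\in\widetilde C}\min\langle\Theta(q),u_z\rangle
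\]
is non-negative, continuous, concave and rational piecewise linear on $[0,\hat q]$.

For rational $q<\hat q$, let $C_q$ be the closure of $C$ in $X_q=\TV(\Theta(q))$. When $\ell\Theta(q)$ is a lattice polygon, it defines an ample line bundle $\CL_{q,\ell}$ on $X_q$, of degree $\ell d(q)>0$ on $C_q$.

The description of the body below is a form of \cite[Theorem~6.4]{LM}; see also \cite{HKW}. The passage to possibly singular curves is in the spirit of \cite{IW}.

\begin{proposition}\label{prop:curves}
We have $\NO=\{(q,t)\mid0\le q\le\hat q,\ 0\le t\le d(q)\}$, and its rational points with $t=0$ lift. For rational $q$, the point $(q,d(q))$ lifts exactly in the following cases:
\begin{enumerate}
\item $q<\hat q$, and $\CL_{q,\ell}|_{C_q}\cong\CO_{C_q}(\ell d(q)\,x)$ for some $\ell\ge1$;
\item $q=\hat q$, and $\Theta(\hat q)$ is a point;
\item $q=\hat q$, the polytope $\Theta(\hat q)$ is a segment with primitive direction $m$, and $\chi^m\colon\widetilde C\to\PP^1$ is totally ramified at $x$.
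\end{enumerate}
\end{proposition}

\begin{proof}
Newton polytopes add under multiplication. So the elements of $\SD$ of degree $\ell\ge1$ are the triples $(\ell,\ell q,\ord_x(g|_C))$ with $\ell q\in\N$, $g\in\C[\ell\Theta(q)\cap M]$ and $g|_C\ne0$. Monomials show that $(q,0)$ lifts. Since $g|_C$ has at most $\ell d(q)$ poles on $\widetilde C$, its order at $x$ is at most $\ell d(q)$.

Let $q<\hat q$, and let $\ell$ be sufficiently divisible. By Serre vanishing, every section of $\CL_{q,\ell}|_{C_q}$ comes from some $g$. By Riemann--Roch, a non-zero one vanishes at $x$ to order at least $\ell d(q)-p_a(C_q)$. This gives the body. The order $\ell d(q)$ is attained if and only if the degree zero bundle $\CL_{q,\ell}|_{C_q}(-\ell d(q)x)$ is trivial, which gives (i).

If $\Theta(\hat q)$ is a point, then $d(\hat q)=0$. Suppose that it is a segment. Then $\chi^m$ is not constant on $C$, for otherwise $\newt$ would be a segment parallel to $m$ and $\hat q$ would not be maximal. If $\ell\Theta(\hat q)$ is a lattice segment of length $k$, then $g$ is a monomial times a polynomial of degree at most $k$ in $\chi^m$. The largest possible order at $x$ is $k$ times the ramification index, while $\ell d(\hat q)=k\deg\chi^m$. This gives (iii).
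\end{proof}

Together with Lemma~\ref{lem:lift}, this characterizes finite generation for each individual point $x$. For very general $x$, the answer is combinatorial.

\begin{theorem}\label{thm:curves}
If $\nabla$ has no interior lattice point, then $\SD$ is finitely generated for every $x\in C$. Otherwise it is finitely generated for at most countably many $x\in C$.
\end{theorem}

\begin{proof}
For rational $q<\hat q$, let $R(q)$ be the set of inner edge normals of $\Theta(q)$. On $X_q$, the curve $C_q$ is linearly equivalent to $-\sum_{u\in R(q)}\min\langle\newt,u\rangle D_u$, where $D_u$ is the invariant prime divisor of $u$. The higher cohomology of $\CO_{X_q}$ vanishes. Hence Serre duality \cite[Section~9.2]{CLS} gives the familiar formula
\begin{equation}\label{eq:genus}
p_a(C_q)=h^2(X_q,\CO(-C_q))=h^0(X_q,\CO(K_{X_q}+C_q))=\#\big(\operatorname{int}\nabla_{R(q)}\cap M\big).
\end{equation}

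Next we show that
\begin{equation}\label{eq:sandwich}
m_0+(\hat q-q)\nabla_{R(q)}\subseteq\Theta(q)\subseteq m_0+(\hat q-q)\nabla.
\end{equation}
The polygon $\Theta(q)$ contains $m_0+(\hat q-q)\newt$ and is cut out by inequalities with normals in $R(q)$. This gives the first inclusion. It is also cut out by the inequalities
\[
\langle m,u\rangle+q\min\langle\newt,u\rangle\ge\min\langle P,u\rangle,
\]
where $u$ runs through the inner edge normals of $P$. Those with $u\in R$ are exactly the ones that are tight at $(m_0,\hat q)$, and they define $m_0+(\hat q-q)\nabla$. This gives the second inclusion. It also shows that the recession cone of $\nabla$ is $T_{m_0}\Theta(\hat q)$.

If $\Theta(\hat q)$ is a point, then $\nabla$ is bounded. For $q$ close to $\hat q$, the inequalities with $u\notin R$ are then redundant. So $\Theta(q)$ is homothetic to $\nabla$, and $\nabla_{R(q)}=\nabla$.

If $\Theta(\hat q)$ is a segment with primitive direction $m$, then $R=\{\pm u\}$ with $\langle m,u\rangle=0$. So $\nabla$ is a strip bounded by lattice lines, and its width $\gamma\ge1$ is the width of $\newt$ with respect to $u$. It has no interior lattice point if and only if $\gamma=1$. Complete $m$ to a basis $m,m'$. Up to a monomial, $f$ is an irreducible polynomial of degree $\gamma$ in $\chi^{m'}$ over $\C(\chi^m)$. Hence $\chi^m\colon\widetilde C\to\PP^1$ has degree $\gamma$.

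Suppose now that $\nabla$ has no interior lattice point. By \eqref{eq:genus} and \eqref{eq:sandwich}, every $C_q$ has arithmetic genus zero, so it is isomorphic to $\PP^1$. In the segment case, $\chi^m$ has degree one. By Proposition~\ref{prop:curves}, all vertices of $\NO$ lift, whatever $x$ is.

Suppose that $\nabla$ has an interior lattice point. In the segment case, $\gamma\ge2$, and finite generation forces $x$ to be one of the finitely many ramification points of $\chi^m$. In the point case, fix a rational $q<\hat q$ with $p_a(C_q)>0$. If both $x$ and $x'$ give finitely generated semigroups, then Proposition~\ref{prop:curves}(i) shows that $x-x'$ is torsion in $\operatorname{Pic}^0(C_q)$. This is a connected commutative complex Lie group, so its torsion is countable. Distinct smooth points of $C_q$ are not linearly equivalent, since they would define an isomorphism with $\PP^1$. Thus there are only countably many such $x$.
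\end{proof}

\begin{remark}\label{rem:recover}
Let $f=x_1-1$. Then $\SD$ does not depend on $x$, so it is finitely generated if and only if $\nabla$ has no interior lattice point. The segment $\newt=[0,e_1]$ cuts $\nabla$ into two parts, one of which may be degenerate. A non-degenerate upper part has the form
\[
\{(\xi,h)\mid h\ge0,\ \alpha h\le\xi\le1+\beta h\},\qquad\beta\le\alpha.
\]
If $[\beta,\alpha]$ contains an integer $k$, then $0<\xi-kh<1$ on its interior. Otherwise $(\lceil\alpha\rceil,1)$ is an interior lattice point. By \cite[Lemma~6.5]{AHKSW}, the second case occurs exactly when $-e_2^*$ is strongly decomposable in $\sigma^-$. The lower part corresponds to $\sigma^+$ in the same way. So Theorem~\ref{thm:curves} contains \cite[Theorem~6.8]{AHKSW}.
\end{remark}

\section{Varying the flag}

We return to flags of subtori in dimension $n$, and keep $\K=\C$. Theorem~\ref{thm:main} restricts the directions in which a mobile can be confined to move. We call $m_{0\cdots0}$ the \emph{first point} of a mobile.

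\begin{lemma}\label{lem:flat}
Assume that $\SD$ is finitely generated. Let $\theta$ be a rational $j$-mobile in $P$ with $j\geq1$, and let $U\subseteq M_\R$ be a linear subspace such that
\begin{enumerate}
\item all translates of $\theta$ by small vectors of $U$ lie in $P$, and
\item the first points of any two $j$-mobiles in $P$ with the same arms as $\theta$ differ by an element of $U$.
\end{enumerate}
Then $M\cap(M_{j,\R}+U)\subseteq M_j+U$.
\end{lemma}

\begin{proof}
Let $m\in M\cap(M_{j,\R}+U)$. We use induction on the smallest $k$ with $m\in M_k$, and may assume $k>j$. Then $U\cap M_{k,\R}$ contains a vector with non-zero $k$-th coordinate. Regard $\theta$ as a $(k-1)$-mobile whose additional arms are zero. It lies in $\Theta_k(y)$ for some rational $y\in P_k$. By (i), the height is not constant on this polytope, so we may take $y_k>0$.

Theorem~\ref{thm:main} provides an integral vector of height $1$ parallel to $\Theta_k(y)$. It displaces the first point by some $v\in e_k+M_{k-1}$. The first point of any element of $\Theta_k(y)$ is also the first point of a $j$-mobile in $P$ with the arms of $\theta$. Hence $v\in U$ by (ii). Subtracting an integral multiple of $v$ from $m$ lowers $k$.
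\end{proof}

\begin{theorem}\label{thm:bad}
For every $n\ge2$ there are a smooth projective toric variety $X$ of dimension $n$ and an ample divisor $D$ on $X$ such that $\SD$ is not finitely generated for any flag of subtori $Y_\bullet$.
\end{theorem}

\begin{proof}
\emph{The polytope.} Give $M_\R$ a Euclidean structure in which $M$ is the root lattice $A_n$, and let $B$ be the unit ball. The minimal squared lengths in $A_n$ and its dual are $2$ and $n/(n+1)$. Therefore
\begin{equation}\label{eq:An}
|m|\,|u|\ge\sqrt{4/3}>1.1\qquad\text{for all non-zero }m\in M,\ u\in N.
\end{equation}
Choose a rational polytope $P'=-P'$ that lies strictly between $B$ and $1.1B$. Its normal fan can be resolved by star subdivisions \cite[Section~11.1]{CLS}. No cone contains two opposite non-zero vectors, so the subdivisions at $u$ and $-u$ commute and can be performed in pairs. We obtain a smooth projective refinement $\Sigma=-\Sigma$.

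Add to $P'$ a small centrally symmetric polytope with normal fan $\Sigma$. The sum has normal fan $\Sigma$ and still lies strictly between the two balls. Write it as $\{m\mid\langle m,u_\rho\rangle\le a_\rho\}$, where the $u_\rho$ are the primitive ray generators. Since $\Sigma$ is simplicial, both properties persist under small changes of the numbers $a_\rho=a_{-\rho}$. By the prime number theorem, for large $t$ there are primes $\pi_\rho=\pi_{-\rho}$, different for different pairs $\pm\rho$, with $t/\pi_\rho$ as close to $a_\rho$ as we wish. Put
\[
w_\rho=\pi_\rho u_\rho,\qquad P=\{m\mid w_\rho(m)\le1\text{ for all }\rho\}.
\]
Then $P=-P$ has normal fan $\Sigma$, and $B\subseteq tP\subseteq1.1B$. A multiple of $P$ defines an ample divisor on the toric variety of $\Sigma$, so it suffices to treat $P$.

Suppose that a basis $e_1,\dots,e_n$ gives a finitely generated semigroup. Let $z$ be the point where $\R_{>0}e_1$ meets the boundary of $P$. Number the rays so that $w_1,\dots,w_c$ are the $w_\rho$ with $w_\rho(z)=1$. Then $u_1,\dots,u_c$ are part of a basis of $N$, and $\pi_1,\dots,\pi_c$ are distinct.

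\smallskip
\emph{The case $c=1$.} Every translate of the $1$-mobile $(-z,z)$ that lies in $P$ has its first point on $[w_1=-1]$. So Lemma~\ref{lem:flat} applies with $U=\ker w_1$. It gives $M\subseteq\Z e_1+U$, and hence $\langle e_1,u_1\rangle=1$. On the other hand, $\langle tz,u_1\rangle=\max\langle tP,u_1\rangle\ge|u_1|$ and $|tz|\le1.1$. Thus $\langle e_1,u_1\rangle\ge|e_1|\,|u_1|/1.1>1$ by \eqref{eq:An}, a contradiction.

\smallskip
\emph{The case $c\ge2$.} Let $j\ge2$ be the first index for which the integers $w_1(e_j),\dots,w_c(e_j)$ are not all equal. Let $\beta$ be their maximum and $\alpha$ their minimum, attained on the index sets $I$ and $J$, respectively. For $i\in I$ and $k\in J$,
\begin{equation}\label{eq:diff}
(w_i-w_k)(M_{j-1})=0,\qquad(w_i-w_k)(e_j)=\beta-\alpha.
\end{equation}
We will show both $\beta-\alpha=1$ and $\beta-\alpha\ne1$.

Fix a small rational $\delta>0$. Let $s(m)$ be the $1$-mobile with points $m\pm(1-\delta)z$. If $s(m)$ lies in $P$, then $|w_i(m)|\le\delta$ for all $i\le c$. Put
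\[
m^*=\frac{\delta}{\beta-\alpha}\big(2e_j-(\alpha+\beta)z\big).
\]
Then $w_i(m^*)$ equals $\delta$ on $I$, equals $-\delta$ on $J$, and lies strictly in between for the other $i\le c$. As $\delta$ is small, $s(-m^*)$ and $s(m^*)$ lie in $P$ and touch only facets $[w_i=\pm1]$ with $i\in I\cup J$. Regarded as $(j-1)$-mobiles, they form a $j$-mobile $\theta$. Its type $y$ has $y_j=4\delta/(\beta-\alpha)$.

Suppose that $s(m^-)$ and $s(m^+)$ lie in $P$, and that $m^+-m^-\in\eta e_j+M_{j-1,\R}$ with $\eta\ge y_j$. By \eqref{eq:diff}, we have $(w_i-w_k)(m^+-m^-)\ge4\delta$ for $i\in I$ and $k\in J$. Each of the four terms on the left is at most $\delta$. Hence
\begin{equation}\label{eq:tight}
w_i(m^-)=-\delta\quad(i\in I),\qquad w_k(m^-)=\delta\quad(k\in J).
\end{equation}

It follows that Lemma~\ref{lem:flat} applies to $\theta$ and $U=\bigcap_{i\in I\cup J}\ker w_i$. Choose integers $b$ and $b'$ with $b-b'=1$ that are divisible by $\prod_{i\in I}\pi_i$ and $\prod_{k\in J}\pi_k$, respectively. Since the $u_i$ are part of a basis, there is an $m\in M$ with $w_i(m)=b$ on $I$ and $w_k(m)=b'$ on $J$. It lies in $\R z+\R e_j+U$, hence in $M_j+U$. By \eqref{eq:diff}, the number $\beta-\alpha$ divides $(w_i-w_k)(m)=1$. Thus $\beta-\alpha=1$.

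Finally, take $m^+=m^*$ above. We see that \eqref{eq:tight} holds for the midpoint of the first segment of every mobile in the lowest face of $\Theta_j(y)$. A unit step along this face, which exists by Theorem~\ref{thm:main}, therefore displaces that segment by some $v\in e_j+M_{j-1}$ with $w_i(v)\ge0\ge w_k(v)$ for $i\in I$ and $k\in J$. So
\[
\beta-\alpha=w_i(v)-w_k(v)\in\N\pi_i+\N\pi_k.
\]
This set does not contain $1$, a contradiction.
\end{proof}

\begin{remark}
For surfaces, Theorem~\ref{thm:bad} fails in every positive characteristic. If $e_1$ points to a vertex of $P-P$, then the longest chord is unique, and $\SD$ is finitely generated by Remark~\ref{rem:charp}. We do not know whether a flag of subtori with finitely generated semigroup always exists in positive characteristic when $n\ge3$.
\end{remark}

\end{document}
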